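\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the slope of steady water waves with favourable vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The surface of a wave of greatest height leaves its crest at $30\dg$ to the horizontal, and with adverse vorticity it then becomes steeper still. We prove that this never happens when the vorticity is constant and favourable. Every extreme Stokes or solitary wave is then inclined at less than $30\dg$ away from its crests, whatever the depth, the wavelength and the strength of the vorticity. The constant is sharp. For smooth waves we lower the $45\dg$ bound of Strauss and Wheeler to $37.5\dg$, and to $30\dg$ when the product of the vorticity and the crest speed is at least one third of the gravitational acceleration.
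\end{abstract}

\section{Introduction}\label{s:intro}

This paper is about how steep a steady water wave on a shear current can be. The fluid is two-dimensional, inviscid and of unit density. It rests on a flat bed or is infinitely deep, and there is no surface tension. We scale gravity to one, and write $(u,v)$ for the velocity relative to the wave and $y=\eta(x)$ for the surface. Throughout, $u>0$ in the fluid and the vorticity $\omega=v_x-u_y$ is a nonnegative constant. Positive vorticity is called \emph{favourable}, and negative vorticity \emph{adverse}. We study the inclination
\[
  \theta=\arctan\abs{\eta'}
\]
of the surface to the horizontal.

Our waves are Stokes waves or solitary waves: they are symmetric, and the profile falls strictly from a crest to the next trough, which for a solitary wave lies at infinity. Section~\ref{s:formulation} gives the precise definitions. We denote by $\hat u$ the speed at the crest, and call the wave \emph{extreme} if $\hat u=0$ and \emph{smooth} if $\hat u>0$. The main result says that an extreme wave is nowhere as steep as the Stokes corner.

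\begin{theorem}\label{thm:extreme}
  Every extreme Stokes or solitary wave with constant vorticity $\omega\ge0$ satisfies
  \[
    \theta<30\dg
  \]
  at each point of the surface other than a crest.
\end{theorem}

Extreme waves with favourable vorticity and a corner of $120\dg$ were constructed by Kozlov and Lokharu \cite{KL23}, so the constant cannot be lowered. Nor can the sign condition be dropped. By \cite[Theorem~2.1]{KLasym}, near such a corner
\[
  \eta'(x)=-\tfrac1{\sqrt3}+2^{3/2}3^{-5/4}\,\omega\sqrt x+O(x),\qquad x\to0+,
\]
and so $\theta>30\dg$ next to the crest whenever $\omega<0$. This expansion gives no information further from the crest. There the computations of Dyachenko, Hur and Silantyev \cite{DHS23} for almost extreme waves show the angle falling towards the trough when the vorticity is favourable, but climbing above $30\dg$ when it is strongly adverse. As far as we know, the $30\dg$ bound has been open for every $\omega>0$. For irrotational waves the corner is due to \cite{AFT82,Plo82}. In deep water the bound then follows from the convex extreme wave of Plotnikov and Toland \cite{PT04} and Kobayashi's computer-assisted uniqueness theorem \cite{Kob10}.

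Smooth waves can be steeper than extreme ones. Krasovskii \cite{Kra61} conjectured that $\theta\le30\dg$ for irrotational waves, McLeod \cite{McL97} disproved this, and Amick \cite{Ami87} showed that $\theta<31.15\dg$. Strauss and Wheeler \cite{SW16} asked whether anything similar holds with vorticity. By continuation from a laminar flow, they obtained $\theta<45\dg$ for a large class of waves of finite depth with favourable vorticity, which may be any constant. We know of no better published bound for $\omega>0$; see \cite{SS18} for small adverse vorticity. We improve the constant, and we do not need the wave to be connected to a laminar flow.

\begin{theorem}\label{thm:smooth}
  Every smooth Stokes or solitary wave with constant vorticity $\omega\ge0$ satisfies $\theta<37.5\dg$.
\end{theorem}

Krasovskii's bound is restored when the vorticity is strong compared with the crest speed.

\begin{theorem}\label{thm:strong}
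  If a smooth Stokes or solitary wave has $\omega\hat u\ge\frac13$, then $\theta<30\dg$.
\end{theorem}

Unlike Theorem~\ref{thm:extreme}, these two statements are not claimed to be sharp. For $\omega=0$ Theorem~\ref{thm:smooth} is weaker than Amick's theorem, and the computations in \cite{LHF77,DHS23} suggest that the best constant is about $30.38\dg$. We do not reach that value, and we do not prove that the waves in Theorem~\ref{thm:extreme} are convex.

The plan of the proof comes from the work of Lokharu and Wheeler \cite{LW24} on stagnation points in flows with adverse vorticity. They control the velocity on the surface with an auxiliary function that is maximal there. They then carry this information inside with a harmonic function and integrate along the crest line, which rules out a range of crest speeds. We follow the same route to rule out a range of slopes, and Lemma~\ref{lem:crest} below is a case of their first lemma. Two further ingredients are needed. One is a quadratic change of the complex velocity, which removes the vorticity from the maximum principle. The other leads from the crest line back to the surface, by comparing the flow force of the wave with that of an explicit flow whose free surface is a straight line. Flow force comparisons with laminar flows are well known \cite{KN78,KLW21}, and the square in \eqref{eq:H} below is familiar from them. We have not seen the comparison made with an inclined flow, at equal heights and on equal streamlines.

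\section{Problem formulation}\label{s:formulation}

In the frame of the wave, the velocity and the pressure $P$ satisfy
\[
  uu_x+vu_y=-P_x,\qquad uv_x+vv_y=-P_y-1,\qquad u_x+v_y=0
\]
in $D=\{(x,y):-r<y<\eta(x)\}$. The velocity is tangent to the boundary and $P$ is constant on the surface. Infinite depth corresponds to $r=\infty$. We put $y=0$ at the level where a particle on the surface would be at rest. For a stream function with $\psi_y=u$ and $\psi_x=-v$, the problem becomes
\begin{subequations}\label{sys}
\begin{alignat}{2}
  \Delta\psi&=-\omega&\qquad&\text{in }D,\label{sys:lap}\\
  \tfrac12\abs{\nabla\psi}^2+y&=0&&\text{on }y=\eta,\label{sys:bern}\\
  \psi&=0&&\text{on }y=\eta,\label{sys:top}\\
  \psi_x&=0&&\text{on }y=-r,\label{sys:bed}\\
  \psi_y&>0&&\text{in }D.\label{sys:uni}
\end{alignat}
\end{subequations}
For any $\mu>0$, the function $\mu^{-3/2}\psi(\mu x,\mu y)$ solves \eqref{sys} with vorticity $\omega\sqrt\mu$. This scaling preserves slopes and the product $\omega\hat u$. By \eqref{sys:lap},
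\[
  w=\psi_y+\omega y+i\psi_x
\]
is a holomorphic function of $z=x+iy$.

We assume that $\eta$ is continuous, that $\psi\in C^1(\overline D)$, and that both are even in $x$. Both are smooth up to the boundary, except at points of the surface with $y=0$. We require $\eta'<0$ on $(0,L)$, where $L$ is as follows.
\begin{itemize}
\item For a \emph{Stokes wave}, $L<\infty$ and the solution has period $2L$. If $r=\infty$, then $w$ tends to a real constant as $y\to-\infty$. By periodicity, $\psi_x$ and $w'$ then decay exponentially.
\item For a \emph{solitary wave}, $L=\infty$ and $r<\infty$. As $\abs x\to\infty$, the profile tends to a constant greater than $-r$, the function $w$ tends uniformly to a real constant, and $\eta'$ and $w'$ tend uniformly to zero.
\end{itemize}
In every case $w$ is bounded. Nothing is assumed about the angle at an extreme crest.

We write $\xi=-y$ for depth below the stagnation level. The crest lies at depth
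\[
  \ell=-\eta(0)=\tfrac12\hat u^2 .
\]
Let $\Omega=D\cap\{0<x<L\}$ and $S=\{(x,\eta(x)):0<x<L\}$. On $S$ we have $\psi_y+i\psi_x=qe^{i\theta}$ with $q=\sqrt{-2\eta}$ and $0<\theta<90\dg$. The bounded harmonic function $\psi_x$ is therefore positive on $S$, and it vanishes on the rest of $\partial\Omega$. All our domains lie in a half-plane, so the maximum principle applies to bounded functions. Hence
\begin{equation}\label{eq:mono}
  \psi_x>0\ \text{ in }\Omega\cup S,\qquad \psi(0,y)\le\psi(x,y)\le0\ \text{ in }\overline\Omega .
\end{equation}

\section{Preliminaries}\label{s:prelim}

Our comparison flows are tilted and sheared versions of the Stokes corner flow. Fix an angle $\alpha$ with $30\dg\le\alpha\le45\dg$. In the sector
\[
  z=\varrho\, e^{-i(\alpha+\varphi)},\qquad \varrho>0,\quad 0\le\varphi\le90\dg,
\]
we define
\[
  \Psi=-\tfrac23\sqrt{2\sin\alpha}\;\varrho^{3/2}\sin\tfrac32\varphi-\tfrac12\omega\varrho^2\sin^2\varphi .
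\]
The first term is harmonic, and $\varrho\sin\varphi$ is the distance from the line $\varphi=0$. Thus $\Delta\Psi=-\omega$ and
\begin{equation}\label{eq:gradPsi}
  \Psi_y+i\Psi_x=\sqrt{2\varrho\sin\alpha}\;e^{i(\alpha-\varphi/2)}+\omega\varrho\sin\varphi\;e^{i\alpha}.
\end{equation}
On the ray $\varphi=0$ we find $\Psi=0$ and $\abs{\nabla\Psi}^2=2\varrho\sin\alpha=-2y$. This ray is therefore a free surface with constant inclination $\alpha$.

On the horizontal line at depth $\xi>0$ we have $\varrho=\xi/\sin(\alpha+\varphi)$, so that $\xi\le\varrho\le2\xi$. Start at the surface and move to the left, which increases $\varphi$. Stop at the first zero of $\Psi_x$, or at $\varphi=90\dg$ if there is none. Let $I_\alpha(\xi)$ be the segment traversed, without its left endpoint. Then $-\Psi$ maps $I_\alpha(\xi)$ bijectively onto an interval, which we denote by $[0,M_\alpha(\xi))$. To estimate $M_\alpha$ we introduce
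\[
  k(\alpha)=\frac{\sin\alpha}{\sin3\alpha}=\frac1{3-4\sin^2\alpha},\qquad
  c(\alpha)=\frac{\sin^22\alpha}{2\sin^23\alpha}=\frac{2\cos^2\alpha}{(4\cos^2\alpha-1)^2}.
\]
Both functions are increasing, with
\[
  k(30\dg)=\tfrac12,\qquad k(45\dg)=1,\qquad c(30\dg)=\tfrac38,\qquad c(36\dg)=\tfrac12 .
\]

\begin{lemma}\label{lem:M}
  For all $\xi>0$,
  \begin{equation}\label{eq:M1}
    M_\alpha(\xi)\ge\tfrac23\sqrt{2k(\alpha)}\;\xi^{3/2}+c(\alpha)\,\omega\xi^2 .
  \end{equation}
  If $\omega^2\xi\ge1$, then also
  \begin{equation}\label{eq:M2}
    M_\alpha(\xi)\ge\tfrac35\xi^{3/2}+\tfrac12\omega\xi^2 .
  \end{equation}
\end{lemma}
\begin{proof}
  By \eqref{eq:gradPsi}, $\Psi_x>0$ for $0\le\varphi<2\alpha$. At $\varphi=2\alpha$ we have $\varrho=\xi/\sin3\alpha$, and $-\Psi$ equals the right side of \eqref{eq:M1}.

  Now let $\omega^2\xi\ge1$ and put $\varphi_1=90\dg-\alpha/2\le75\dg$. If $2\alpha\le\varphi\le\varphi_1$, then $\alpha-\varphi/2\ge-7.5\dg$ and $\varphi\ge60\dg$. Since $\omega\sqrt\varrho\ge1$, this gives
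  \[
    \Psi_x\ge\sqrt\varrho\,\big(-\sqrt2\sin7.5\dg+\sin60\dg\sin30\dg\big)>0 .
  \]
  So $M_\alpha(\xi)$ is at least the value of $-\Psi$ at $\varphi_1$. At that point $\varrho\sin\varphi_1=\xi$ and $\sin\frac32\varphi_1\ge\sin112.5\dg>0.9$. As $2\sin\alpha\ge1$ and $\varrho\ge\xi$, we obtain \eqref{eq:M2}.
\end{proof}

We also need the flow force function $\Phi$ of a solution, defined up to a constant by
\begin{equation}\label{eq:Phi}
  \Phi_x=\psi_x\psi_y,\qquad \Phi_y=\tfrac12(\psi_y^2-\psi_x^2)-y-\omega\psi .
\end{equation}
These equations are compatible by \eqref{sys:lap}. By \eqref{sys:bern} and \eqref{sys:top}, $\Phi$ is constant on the surface, and we take this constant to be zero. The corresponding function for $\Psi$ is denoted by $\Phi^\alpha$. It is continuous up to the origin, where it vanishes.

\section{Proof of the main results}\label{s:proofs}

The first lemma is the case $\lambda=0$ of the first lemma in \cite[Section~4]{LW24}, which is attributed there to \cite{KL23}. We include the argument in order to cover infinite depth.

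\begin{lemma}\label{lem:crest}
  A smooth wave satisfies $u\ge\hat u$ on the surface.
\end{lemma}
\begin{proof}
  The function $f=\frac12\abs{\nabla\psi}^2+y+\omega\psi$ vanishes on the surface, and
  \[
    f_y=1+\psi_x\psi_{xy}-\psi_y\psi_{xx}.
  \]
  Thus $f_y=1$ on the bed, and $f_y\to1$ as $y\to-\infty$ in infinite depth. For a solitary wave, $f_y\to1$ as $\abs x\to\infty$, so that $f\le0$ for large $\abs x$. If $f$ were positive somewhere, it would therefore attain an interior maximum.

  Write $D^2\psi=T-\frac\omega2I$, where $T$ is traceless with eigenvalues $\pm\tau$. At a critical point of $f$ we have $T\nabla\psi=-(0,1)-\frac\omega2\nabla\psi$, and hence
  \[
    \Delta f=2\tau^2-\tfrac12\omega^2=\frac{2(1+\omega\psi_y)}{\abs{\nabla\psi}^2}>0 .
  \]
  This excludes an interior maximum. So $f\le0$ in $D$ and $f_y\ge0$ on the surface. On $S$,
  \[
    \psi_y\,\frac{d}{dx}\psi_y(x,\eta(x))=\psi_y\psi_{xy}-\psi_x\psi_{yy}=f_x=-\eta'f_y\ge0,
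  \]
  and so $u$ does not decrease from the crest to the trough.
\end{proof}

Next we bound the speed on the crest line in terms of the position of the surface.

\begin{lemma}\label{lem:V}
  Suppose that $s>0$ and $b\ge0$ satisfy
  \begin{equation}\label{eq:hyp}
    -\eta(x)\le s\sqrt{x^2+(b-\eta(x))^2}\qquad\text{for }0<x<L .
  \end{equation}
  Then at each point of the crest line $x=0$ with $\xi>\ell$ there is a real number $V$ such that
  \begin{equation}\label{eq:V}
    u=V-\tfrac12\omega V^2+\omega\xi,\qquad \abs V<\sqrt{2s(\xi+b)} .
  \end{equation}
\end{lemma}
\begin{proof}
  If $r<\infty$, then $w$ is real on the bed. It extends by reflection to the domain $\widetilde D$ bounded by the surface and its mirror image. If $r=\infty$, put $\widetilde D=D$. On the surface, with $q=\abs{\nabla\psi}$,
  \[
    w=qe^{\pm i\theta}-\tfrac12\omega q^2 .
  \]

  We construct a bounded holomorphic function $V$ on $\widetilde D$, continuous up to the boundary, such that
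  \begin{equation}\label{eq:Vdef}
    V-\tfrac12\omega V^2=w\ \text{ in }\widetilde D,\qquad \abs V\le q\ \text{ on the surface}.
  \end{equation}
  If $\omega=0$ we take $V=w$. If $\omega>0$, then on the surface
  \[
    \re(1-2\omega w)=1-2\omega q\cos\theta+\omega^2q^2\ge0 .
  \]
  By the maximum principle, $1-2\omega w$ has positive real part in $\widetilde D$. Using the principal square root, we may therefore set
  \[
    V=\omega^{-1}\big(1-\sqrt{1-2\omega w}\,\big).
  \]
  This satisfies the equation in \eqref{eq:Vdef}, and it is real on the bed and on the crest line.

  To check the inequality in \eqref{eq:Vdef}, fix a point of the surface and put $\varepsilon=\omega q$, $\nu=\omega V$ and $\nu'=2-\nu$. Since $\re\nu\le1$, we have $\abs\nu\le\abs{\nu'}$. Also $\nu\nu'=2\omega w=2\varepsilon e^{\pm i\theta}-\varepsilon^2$, so that $\abs{\nu\nu'+\varepsilon^2}=2\varepsilon=\varepsilon\abs{\nu+\nu'}$. Squaring, and using $\im\nu'=-\im\nu$, we get
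  \[
    (\abs\nu^2-\varepsilon^2)(\abs{\nu'}^2-\varepsilon^2)=-4\varepsilon^2(\im\nu)^2\le0 .
  \]
  Hence $\abs\nu\le\varepsilon$, as required.

  Suppose now that $b>0$, and consider the holomorphic function $h=V^2/(z-ib)$, which tends to zero at infinity. By symmetry and periodicity, \eqref{eq:hyp} holds for all real $x$. Since $q^2=-2\eta$, it gives $\abs h\le2s$ on the surface. The same bound holds on the mirror image, where $\abs V$ takes the same values and $\abs{z-ib}$ is larger. Thus $\abs h\le2s$ in $\widetilde D$. If $b=0$, then \eqref{eq:hyp} also holds for every positive $b$, and we obtain this bound by letting $b\to0$. In either case the strong maximum principle gives $\abs h<2s$ in $\widetilde D$. On the crest line $\abs{z-ib}=\xi+b$ and $u=w+\omega\xi$, which proves \eqref{eq:V}.
\end{proof}

The hypothesis \eqref{eq:hyp} always holds with $s=1$ and $b=0$. This is already enough at large depths.

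\begin{corollary}\label{cor:deep}
  At points of the crest line with $\omega^2\xi\ge1$ we have $-\psi(0,-\xi)<M_\alpha(\xi)$ for every $\alpha\in[30\dg,45\dg]$.
\end{corollary}
\begin{proof}
  By \eqref{eq:V}, $u\le\frac1{2\omega}+\omega\xi$ along the crest line. Integrating from the crest gives
  \[
    -\psi(0,-\xi)\le\frac{\xi}{2\omega}+\frac12\omega\xi^2\le\frac12\xi^{3/2}+\frac12\omega\xi^2,
  \]
  and we conclude by \eqref{eq:M2}.
\end{proof}

The following comparison principle turns information on the crest line into a bound on the slope.

\begin{proposition}\label{prop:comp}
  Let $30\dg\le\alpha\le45\dg$, and suppose that
  \begin{equation}\label{eq:contain}
    -\psi(0,-\xi)<M_\alpha(\xi)
  \end{equation}
  at every point of the crest line with $\xi>\ell$. Then $\theta<\alpha$ on $S$.
\end{proposition}
\begin{proof}
  Let $(x,y)\in\overline\Omega$ with $y<0$. By \eqref{eq:mono} and \eqref{eq:contain} there is a unique point $(X,y)\in I_\alpha(-y)$ with
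  \[
    \Psi(X,y)=\psi(x,y).
  \]
  Since $\Psi_x>0$ on $I_\alpha(-y)$, the implicit function theorem shows that $X$ depends smoothly on $(x,y)$. Below, the derivatives of $\Psi$ are evaluated at $(X,y)$. We define
  \[
    H(x,y)=\Phi(x,y)-\Phi^\alpha(X,y).
  \]
  This function vanishes on the surface. It is continuous on $\overline\Omega$ even if the wave is extreme, because $\abs X\le2\abs y$. From \eqref{eq:Phi} and the relations $X_x=\psi_x/\Psi_x$ and $X_y=(\psi_y-\Psi_y)/\Psi_x$, we find
  \begin{equation}\label{eq:H}
    H_x=(\psi_y-\Psi_y)\psi_x,\qquad
    H_y=\tfrac12(\psi_y-\Psi_y)^2+\tfrac12(\Psi_x^2-\psi_x^2).
  \end{equation}

  We first examine $H$ on the rest of the boundary. On the crest line, and on the trough line $x=L$ of a Stokes wave, $\psi_x=0$ and so $H_y>0$. Hence $H<0$ on these lines below the surface. On the bed $H_x=0$, so $H$ is a negative constant there. For a solitary wave, \eqref{eq:H} gives
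  \[
    H(x,y)\le\tfrac12\int_y^{\eta(x)}\psi_x^2\,dy'\longrightarrow0\qquad\text{as }x\to\infty .
  \]
  In infinite depth, $\psi_y$ and $\Psi_y$ grow at most linearly in $\abs y$, while $\psi_x$ decays exponentially. Thus $H(x,y)-H(0,y)\to0$ uniformly as $y\to-\infty$. In all cases $H\le0$ on $\partial\Omega$, and $\limsup H\le0$ at infinity.

  Next we show that $H$ solves an elliptic equation. By \eqref{eq:mono}, $y$ and $p=\psi(x,y)$ are coordinates on $\Omega\cup S$, in which $S$ lies on the line $p=0$. Let $F(y,p)$ be the function $\Phi$ in these coordinates. By \eqref{eq:Phi},
  \[
    F_p=\psi_y,\qquad F_y=-\tfrac12\abs{\nabla\psi}^2-y-\omega p,
  \]
  and therefore
  \[
    \psi_x=a(y,p,F_y,F_p),\qquad a(y,p,\zeta_1,\zeta_2):=\sqrt{-2y-2\omega p-2\zeta_1-\zeta_2^2}.
  \]
  As a function of $(y,p)$, the variable $x$ satisfies $x_p=1/a$ and $x_y=-F_p/a$. Equating mixed derivatives gives
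  \begin{equation}\label{eq:pde}
    \partial_y\Big(\frac1a\Big)+\partial_p\Big(\frac{F_p}a\Big)=0 .
  \end{equation}
  The same computation applies to $\Phi^\alpha$ in the coordinates $(y,\Psi)$. So $H$ is the difference of two solutions of \eqref{eq:pde}.

  For fixed $(y,p)$, the set of $\zeta$ for which the radicand in $a$ is positive is convex. On this set the map $\zeta\mapsto(1/a,\zeta_2/a)$ has the positive definite Jacobian
  \[
    \frac1{a^3}\begin{pmatrix}1&\zeta_2\\ \zeta_2&a^2+\zeta_2^2\end{pmatrix}.
  \]
  Averaging it along the segment between the gradients of the two solutions, we obtain $\operatorname{div}(A\nabla H)=0$ in the variables $(y,p)$. The matrix $A$ is smooth and positive definite on $\Omega\cup S$.

  The strong maximum principle now gives $H<0$ in $\Omega$. By the Hopf lemma,
  \[
    0<\partial_pH=\psi_y-\Psi_y=\sqrt{-2y}\,(\cos\theta-\cos\alpha)\qquad\text{on }S,
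  \]
  which is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extreme}}

Here $\ell=0$. Let $s$ be the smallest number in $[\frac12,1]$ for which \eqref{eq:hyp} holds with $b=0$. Choose $\alpha\in[30\dg,45\dg]$ with $k(\alpha)=s$. We claim that \eqref{eq:contain} holds. By Corollary~\ref{cor:deep}, only points with $\omega^2\xi\le1$ need to be considered. At these points we show that
\begin{equation}\label{eq:ubound}
  u<\sqrt{2s\xi}+\tfrac34\omega\xi .
\end{equation}
Let $V$ be as in Lemma~\ref{lem:V}. If $V\ge\sqrt{\xi/2}$, then $\frac12\omega V^2\ge\frac14\omega\xi$, and \eqref{eq:ubound} follows from \eqref{eq:V}. If $V<\sqrt{\xi/2}$, we use $\omega\xi\le\sqrt\xi$ and $2s\ge1$ to get
\[
  u\le V+\omega\xi<\Big(\frac1{\sqrt2}+\frac14\Big)\sqrt\xi+\frac34\omega\xi<\sqrt{2s\xi}+\frac34\omega\xi .
\]
Integrating \eqref{eq:ubound} from the crest, and using \eqref{eq:M1} with $c(\alpha)\ge\frac38$, we obtain
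\[
  -\psi(0,-\xi)<\tfrac23\sqrt{2s}\,\xi^{3/2}+\tfrac38\omega\xi^2\le M_\alpha(\xi).
\]
This proves the claim, and Proposition~\ref{prop:comp} gives $\theta<\alpha$ on $S$.

Since $\eta(0)=0$, it follows that $-\eta(x)\le x\tan\alpha$. In other words, \eqref{eq:hyp} holds with $b=0$ and with $\sin\alpha\ge\frac12$ in place of $s$. The minimality of $s$ yields
\[
  \frac{\sin\alpha}{\sin3\alpha}=s\le\sin\alpha .
\]
This forces $\sin3\alpha=1$, that is, $\alpha=30\dg$. Hence $\theta<30\dg$ on $S$. At a trough $\theta=0$, and the remaining points are covered by symmetry and periodicity. \qed

\subsection{Proof of Theorem~\ref{thm:smooth}}

By scaling we may assume that $\ell=1$. Lemma~\ref{lem:V} with $s=1$ and $b=0$ gives $u<\sqrt{2\xi}+\omega\xi$ on the crest line. Together with \eqref{eq:M1}, this implies \eqref{eq:contain} for the angle $45\dg$. Thus $\theta<45\dg$ on $S$.

Since $\theta$ tends to zero at both ends of $S$, it attains a maximum $\alpha$ on $S$. Suppose for a contradiction that $\alpha\ge37.5\dg$. Then $m=\cot^2\alpha$ satisfies
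\[
  1<m\le\cot^2 37.5\dg=1.6983\ldots<1.7 .
\]

We claim that \eqref{eq:hyp} holds with $s=\sin\alpha$ and $b=0.7$. Parametrize $S$ by its depth $t=-\eta>1$. As $s^{-2}=1+m$, we must show that
\[
  Q:=x^2+(t+b)^2-(1+m)t^2\ge0\qquad\text{on }S .
\]
Lemma~\ref{lem:crest} states that $2t\cos^2\theta\ge2$. Combined with $\theta\le\alpha$, this gives
\[
  \frac{dx}{dt}=\cot\theta\ge\max\big\{(t-1)^{-1/2},\sqrt m\,\big\}.
\]
The two entries agree at $t_1=1+1/m$. Integrating, we find
\[
  x^2\ge4(t-1)\ \text{ for }t\le t_1,\qquad x^2\ge m\big(t-1+\tfrac1m\big)^2\ \text{ for }t\ge t_1,
\]
and these two lower bounds coincide at $t_1$. For $t\ge t_1$ the second one gives
\[
  Q\ge2t(b+1-m)+\frac{(m-1)^2}m+b^2>0 .
\]
For $t\le t_1$ the first one gives $Q\ge4(t-1)+(t+b)^2-(1+m)t^2$. The right side is concave in $t$. It is positive at $t_1$ by the preceding line, and at $t=1$ it equals $1.89-m>0$. This proves the claim.

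Lemma~\ref{lem:V} now gives $u<\sqrt{2s(\xi+b)}+\omega\xi$ on the crest line. Therefore
\[
  -\psi(0,-\xi)<\tfrac23\sqrt{2s}\,\big((\xi+b)^{3/2}-(1+b)^{3/2}\big)+\tfrac12\omega\xi^2 .
\]
Put $\kappa=b^3/(1+b)^3=(7/17)^3<0.07$. By convexity,
\[
  (\xi+b)^{3/2}\le\frac{\xi^{3/2}}{\sqrt{1-\kappa}}+\frac{b^{3/2}}{\sqrt\kappa}
  =\frac{\xi^{3/2}}{\sqrt{1-\kappa}}+(1+b)^{3/2}.
\]
Since $\sin3\alpha\le\sin112.5\dg<0.93<1-\kappa$, we have $s/(1-\kappa)<k(\alpha)$. Moreover $c(\alpha)\ge\frac12$, because $\alpha\ge36\dg$. Consequently
\[
  -\psi(0,-\xi)<\tfrac23\sqrt{2k(\alpha)}\,\xi^{3/2}+c(\alpha)\,\omega\xi^2\le M_\alpha(\xi).
\]
By Proposition~\ref{prop:comp}, $\theta<\alpha$ everywhere on $S$. This contradicts the choice of $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:strong}}

This time we scale so that $\omega=1$. Then $\hat u\ge\frac13$ and $\ell\ge\frac1{18}$. We verify \eqref{eq:contain} with $\alpha=30\dg$. By Corollary~\ref{cor:deep} we may assume that $\xi\le1$.

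Apply Lemma~\ref{lem:V} with $s=1$ and $b=0$. The function $V-\frac12V^2$ increases for $V\le1$ and never exceeds $\frac12$. Hence $u\le U(\xi)$ on the crest line, where
\[
  U(\xi)=\sqrt{2\xi}\ \text{ for }\xi\le\tfrac12,\qquad U(\xi)=\xi+\tfrac12\ \text{ for }\xi\ge\tfrac12 .
\]
In view of \eqref{eq:M1}, it suffices to show that
\[
  d(\xi)=\tfrac23\xi^{3/2}+\tfrac38\xi^2-\int_{1/18}^{\xi}U
\]
is positive on $[\frac1{18},1]$. On $[\frac12,1]$ we have $d'=\sqrt\xi-\frac14\xi-\frac12>0$. For $\xi\le\frac12$ we have $d'=\frac34\xi-(\sqrt2-1)\sqrt\xi$. So $d$ is smallest at the point $\xi_0$ where $\sqrt{\xi_0}=\frac43(\sqrt2-1)$. Since $\xi_0<0.306$,
\[
  d(\xi_0)=\frac1{81}-\frac{\xi_0^2}8>0.0123-0.0118>0 .
\]
Proposition~\ref{prop:comp} now gives $\theta<30\dg$. \qed

\begin{thebibliography}{99}

\bibitem{Ami87} C.~J. Amick, Bounds for water waves, \emph{Arch. Ration. Mech. Anal.} 99 (1987), 91--114.

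\bibitem{AFT82} C.~J. Amick, L.~E. Fraenkel and J.~F. Toland, On the Stokes conjecture for the wave of extreme form, \emph{Acta Math.} 148 (1982), 193--214.

\bibitem{DHS23} S.~A. Dyachenko, V.~M. Hur and D.~A. Silantyev, Almost extreme waves, \emph{J. Fluid Mech.} 955 (2023), A17.

\bibitem{KN78} G. Keady and J. Norbury, Waves and conjugate streams with vorticity, \emph{Mathematika} 25 (1978), 129--150.

\bibitem{Kob10} K. Kobayashi, On the global uniqueness of Stokes' wave of extreme form, \emph{IMA J. Appl. Math.} 75 (2010), 647--675.

\bibitem{KL23} V. Kozlov and E. Lokharu, Global bifurcation and highest waves on water of finite depth, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2010.14156.

\bibitem{KLasym} V. Kozlov and E. Lokharu, An asymptotic behaviour near the crest of waves of extreme form on water of finite depth, arXiv:2103.14451.

\bibitem{KLW21} V. Kozlov, E. Lokharu and M.~H. Wheeler, Nonexistence of subcritical solitary waves, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 535--552.

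\bibitem{Kra61} Yu.~P. Krasovskii, On the theory of steady-state waves of finite amplitude, \emph{USSR Comput. Math. Math. Phys.} 1 (1961), 996--1018.

\bibitem{LW24} E. Lokharu and M.~H. Wheeler, On the vorticity threshold for steady water waves, arXiv:2404.04523.

\bibitem{LHF77} M.~S. Longuet-Higgins and M.~J.~H. Fox, Theory of the almost-highest wave: the inner solution, \emph{J. Fluid Mech.} 80 (1977), 721--741.

\bibitem{McL97} J.~B. McLeod, The Stokes and Krasovskii conjectures for the wave of greatest height, \emph{Stud. Appl. Math.} 98 (1997), 311--333.

\bibitem{Plo82} P.~I. Plotnikov, A proof of the Stokes conjecture in the theory of surface waves, \emph{Dinamika Sploshn. Sredy} 57 (1982), 41--76.

\bibitem{PT04} P.~I. Plotnikov and J.~F. Toland, Convexity of Stokes waves of extreme form, \emph{Arch. Ration. Mech. Anal.} 171 (2004), 349--416.

\bibitem{SS18} S.~W. So and W.~A. Strauss, Upper bound on the slope of steady water waves with small adverse vorticity, \emph{J. Differential Equations} 264 (2018), 4136--4151.

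\bibitem{SW16} W.~A. Strauss and M.~H. Wheeler, Bound on the slope of steady water waves with favorable vorticity, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1555--1580.

\end{thebibliography}
\end{document}
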